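# All submodules of the Weyl modules $V(\varepsilon_1+\dots+\varepsilon_k)$ for $\mathrm{SO}(2n+1)$ in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinali and Pasini proved that in characteristic 2 the Weyl module $V_k$ of highest weight $\varepsilon_1+\dots+\varepsilon_k$ for $\mathrm{SO}(2n+1,F)$ contains a chain of submodules isomorphic to $V_0,\dots,V_k$. They conjectured that this chain is unique. We determine the whole submodule lattice of $V_k$, for all $n\ge2$, all $k\le n$ and every field $F$ of characteristic 2. It is the lattice of upper sets of an explicit poset of signed binary expansions. As consequences we prove both conjectures of Cardinali and Pasini, find the socle and radical series, and classify the uniserial cases. We also obtain analogues for the even orthogonal groups.

## 1. Introduction

Throughout, $F$ is any field of characteristic 2 and $n\ge 2$. Let $\Omega$ be the subgroup of the split group $\mathrm{SO}(2n+1,F)$ generated by the root elements, and let $G$ be any group with $\Omega\le G\le \mathrm{SO}(2n+1,F)$. A *submodule* is an $F$-subspace invariant under the abstract group $G$.

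For $0\le k\le n$ put $\lambda_k=\varepsilon_1+\dots+\varepsilon_k$. Thus $\lambda_1,\dots,\lambda_{n-1}$ are fundamental weights and $\lambda_n$ is twice the last one. Let $V_k$ be the Weyl module of highest weight $\lambda_k$, of dimension $\binom{2n+1}{k}$, and let $L_k$ be its simple quotient.

### Previously known results

The main theorem of Cardinali and Pasini [CP, Theorem 1.4 and Corollary 1.6], which builds on [CP1], gives a chain

$$0=M_{-1}\subset M_0\subset M_1\subset\dots\subset M_k=V_k,\qquad M_i\cong V_i, \tag{1}$$

in which $M_i/M_{i-2}$ is the $i$-th Grassmann module. This is the span of the totally singular $i$-spaces in the $i$-th exterior power of the natural module.

For perfect $F$, the layers $M_i/M_{i-1}$ are the fundamental Weyl modules of $\mathrm{Sp}(2n,F)$. Their composition factors and submodule lattices are known by work of Premet–Suprunenko [PS], Adamovich [Ad] and Baranov–Suprunenko [BS]. The closely related lattices of Temperley–Lieb cell modules are described in [MSS].

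These results give the composition factors of $V_k$, but not the way the layers are glued together. Since $V_k$ generally has repeated composition factors, they do not even show that it has finitely many submodules.

Conjectures 4.1 and 4.2 of [CP] assert that the chain (1) is unique, given the isomorphism types of its terms and of the quotients $M_i/M_{i-2}$, respectively $M_i/M_{i-1}$. For perfect $F$, [CP, §4] lists the submodules of $V_k$ for $k\le3$ and proves Conjecture 4.2 for $k\le4$. I know of no later progress on these questions. Cavallin's structure theorems for Weyl modules of spin groups [Ca] concern other weights and characteristic different from 2.

### New results

Let $P$ be the set of nonzero, eventually zero sequences $s=(s_0,s_1,\dots)$ of nonnegative integers such that

$$d_t(s):=s_t-2s_{t+1}\in\{-1,0,1\}\qquad\text{for all }t\ge0 .$$

We omit trailing zeros. Order $P$ componentwise: $s\le s'$ if $s_t\le s'_t$ for all $t$. Put

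$$a(s)=s_0=\sum_t d_t(s)2^t,\qquad b(s)=\sum_t|d_t(s)|\,2^t .$$

So an element of $P$ is a binary expansion of a positive integer with digits $0,\pm1$. Define the finite poset

$$P_{n,k}=\{s\in P:\ a(s)\ge n+1-k,\ \ b(s)\le n+1\}.$$

A subset $I$ of a poset is an *upper set* if $s\in I$ and $s\le s'$ imply $s'\in I$.

**Theorem A.** *For $0\le k\le n$ there is a lattice isomorphism $I\mapsto M(I)$ from the upper sets of $P_{n,k}$ onto the submodules of $V_k$, with the following properties.*

1. *If $I$ and $I\cup\{s\}$ are distinct upper sets, then $M(I\cup\{s\})/M(I)\cong L_{n+1-b(s)}$.*
2. *For $i\le k$, the submodule $M_i:=M(P_{n,i})$ is isomorphic to $V_i$.*

*In particular, the submodule lattice is finite, distributive and independent of $F$.*

**Corollary B.**

1. *Every nonzero $G$-homomorphism $V_i\to V_k$ is injective with image $M_i$. The space $\operatorname{Hom}_G(V_i,V_k)$ has dimension $1$ if $i\le k$ and is zero otherwise. So $M_i$ is the only submodule of $V_k$ isomorphic to $V_i$, and Conjectures 4.1 and 4.2 of [CP] hold, even without their hypotheses on quotients.*
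2. *The submodules of the $k$-th Grassmann module correspond to the upper sets of $\{s\in P_{n,k}:a(s)\le n+2-k\}$.*
3. *The socle layers of $V_k$ are obtained by repeatedly removing all maximal elements from $P_{n,k}$, and the radical layers by repeatedly removing all minimal elements. The socle is the trivial module $M_0$.*
4. *If $n+2$ is a power of $2$, the socle and radical series coincide, and their layers are the level sets of $\sum_ts_t$. The Loewy length is then $2k+1-\nu(k)$, where $\nu$ is the binary digit sum.*
5. *$V_k$ is uniserial if and only if $[n+1-k,\,n+1]$ contains at most one integer congruent to $2$ modulo $4$. This always holds for $k\le 3$ and never for $k\ge7$.*

**Example.** The poset $P_{5,5}$ is

$$(1)<(1,1)<(2,1)<\{(3,1),\ (2,1,1)\}<(3,2,1)<(4,2,1)<(5,2,1)<(6,3,1),$$

where the two elements in braces are incomparable. So the 462-dimensional module $V_5$ for $\mathrm{SO}(11,F)$ has exactly 11 submodules. Its layers, from the top, are

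$$L_5\mid L_3\mid L_4\mid L_3\oplus L_0\mid L_1\mid L_2\mid L_1\mid L_0 .$$

Section 6 proves an analogue for the even orthogonal groups (Theorem C).

### Method

Let $S$ be the spin module. We show that the span of $G$ in $\operatorname{End}(S\otimes S)$ is the full commutant of an additive group $U\subset \mathrm{SL}_2$, and that $V_n=(S\otimes S)^U$. This reduces Theorem A to deciding which $U$-fixed vectors in tilting modules for $\mathrm{SL}_2$ can be carried to which others by $U$-maps.

The use of tilting modules for a commuting group comes from the Howe duality of Adamovich and Rybnikov [AR]. For $\mathrm{Sp}(2n)$ that group is all of $\mathrm{SL}_2$; see also [Fo]. The link between $V_n$ and the square of the spin module appears in [CP2]. The form of the answer resembles Bardoe and Sin's description of permutation modules for $\mathrm{GL}_n(q)$ [BaS]. The proof of Theorem A uses neither [CP] nor the symplectic results above.

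## 2. Fixed vectors in tilting modules for $\mathrm{SL}_2$

### 2.1 The poset

For $c\ge1$ let $\beta(c)=(\lfloor c/2^t\rfloor)_{t\ge0}\in P$, the ordinary binary expansion of $c$. The least element of $P$ is $(1)$, and it is the only element with $b=1$. For $s\neq(1)$, the tail $\bar s=(s_1,s_2,\dots)$ lies in $P$, and

$$a(s)=2a(\bar s)+d_0(s),\qquad b(s)=2b(\bar s)+|d_0(s)|.$$

Note that $a(s)\equiv b(s)\pmod 2$.

**Lemma 2.1.** *(a) For every $s\in P$ we have $\beta(a(s))\le s\le\beta(b(s))$.*

*(b) The elements of $P$ with a given value of $b$ form a chain, along which $a$ strictly increases.*

*Proof.* (a) We have $s_{t+1}\ge\lfloor s_t/2\rfloor$ and $s_t=\sum_{j\ge t}d_j(s)2^{j-t}\le\lfloor b(s)/2^t\rfloor$.

(b) Let $s\neq s'$ with $b(s)=b(s')$. Their digits agree up to sign. Let $t$ be the last place where they differ, say $d_t(s)=-1$ and $d_t(s')=1$. Then $s'_j=s_j$ for $j>t$, and $s'_t-s_t=2$. For $j<t$, descending induction gives $s'_j-s_j\ge2(s'_{j+1}-s_{j+1})-2\ge2$. ∎

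### 2.2 Notation and two standard facts

Let $E=Fx\oplus Fy$ be the natural module for the algebraic group $\mathrm{SL}_2$ over $F$. Let $U$ be the subgroup of the maps

$$u(\tau):\quad x\mapsto x,\qquad y\mapsto y+\tau x .$$

We always regard $U$ as an algebraic group, so "$U$-fixed" and "$U$-map" refer to identities in an indeterminate $\tau$. Weights for $\mathrm{SL}_2$ are called *degrees*, with $\deg x=1$ and $\deg y=-1$.

The alternating form with $\langle x,y\rangle=1$ and the tensor $\omega=x\otimes y+y\otimes x$ are $\mathrm{SL}_2$-invariant. They satisfy

$$(1\otimes\langle\,,\rangle)(\omega\otimes v)=v=(\langle\,,\rangle\otimes1)(v\otimes\omega)\quad(v\in E),\qquad \langle\,,\rangle(\omega)=0. \tag{2}$$

We use two standard facts.

**(F1)** In a finite-dimensional rational $\mathrm{SL}_2$-module, the $U$-fixed vectors form a graded subspace lying in degrees $\ge0$. Applied to Hom spaces, this shows that every $U$-map between such modules is a sum of homogeneous $U$-maps of nonnegative degree.

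**(F2)** For $0\le r\le m/2$, the part of $(E^{\otimes m})^U$ of degree $m-2r$ is spanned by the place permutations of $\omega^{\otimes r}\otimes x^{\otimes(m-2r)}$. Its dimension is $\binom mr-\binom m{r-1}$.

Fact (F2) is James's kernel intersection theorem for the Specht module $S^{(m-r,r)}$ [Ja, Corollary 17.18]. Indeed, the positions of $y$ identify the basis tensors of degree $m-2r$ with $r$-subsets, and the coefficient of $\tau^{r-i}$ in $u(\tau)$ sends an $r$-subset to the sum of its $i$-subsets.

The Frobenius twist $M^{[1]}$ is the pullback of $M$ along the map that squares matrix entries. It has the same underlying space, its degrees are doubled, and $u(\tau)$ acts on it as $u(\tau^2)$ acts on $M$. Twisting therefore changes neither the $U$-fixed vectors nor the $U$-maps. We write $v^{[1]}$ for $v\in M$ regarded in $M^{[1]}$.

There is an $\mathrm{SL}_2$-isomorphism

$$E\otimes E^{[1]}\cong \operatorname{Sym}^3E,\qquad v\otimes x^{[1]}\mapsto vx^2,\quad v\otimes y^{[1]}\mapsto vy^2. \tag{3}$$

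By (2), the map $(v,v')\mapsto\omega\otimes v+v'\otimes\omega$ is a split injection $E\oplus E\to E^{\otimes3}$. Its image lies in the kernel of $E^{\otimes 3}\to\operatorname{Sym}^3E$, and equals that kernel by dimension. Hence

$$E^{\otimes3}\cong E\oplus E\oplus(E\otimes E^{[1]}). \tag{4}$$

### 2.3 The modules $T_b$

Define $\mathrm{SL}_2$-modules by

$$T_1=F,\qquad T_{2c}=E\otimes T_c^{[1]},\qquad T_{2c+1}=E\otimes E\otimes T_c^{[1]}\qquad(c\ge1).$$

By Donkin's tensor product formula [Do], $T_b$ is the indecomposable tilting module of highest weight $b-1$. We need only the following property.

**Lemma 2.2.** *$E^{\otimes m}$ is the direct sum of one copy of $T_{m+1}$ and some modules $T_b$ with $b\le m$.*

*Proof.* It suffices to show that $E\otimes T_b$ is the direct sum of $T_{b+1}$ and some $T_{b'}$ with $b'\le b$. For $b=1$ and for even $b$ we have $E\otimes T_b=T_{b+1}$. For $b=2c+1\ge3$, (4) gives

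$$E\otimes T_b\cong T_{2c}\oplus T_{2c}\oplus \bigl(E\otimes(E\otimes T_c)^{[1]}\bigr),$$

and we apply induction to $E\otimes T_c$. ∎

Put $g_{-1}=\omega$, $g_0=x$ and $g_1=x\otimes x$, so that $\deg g_d=d+1$. For $s\in P$ define $w_s\in T_{b(s)}$ by

$$w_{(1)}=1,\qquad w_s=g_{d_0(s)}\otimes w_{\bar s}^{[1]}\quad(s\ne(1)).$$

By induction, $w_s$ is $U$-fixed of degree $a(s)-1$.

Let $e$ be the coefficient of $\tau$ in $u(\tau)$. It acts as a derivation on tensor products and kills Frobenius twists. On $E$ its kernel and image are both $Fx$. On $E\otimes E$ they are both $F\omega\oplus F(x\otimes x)$. So for $b\ge2$ and $c=\lfloor b/2\rfloor$,

$$\ker(e|_{T_b})=eT_b=\begin{cases}g_0\otimes T_c^{[1]}&b\text{ even},\\[2pt] (g_{-1}\otimes T_c^{[1]})\oplus(g_1\otimes T_c^{[1]})&b\text{ odd}.\end{cases} \tag{5}$$

Each summand is a $U$-submodule isomorphic to $T_c^{[1]}$. By induction,

$$\{w_s: b(s)=b\}\ \text{ is a basis of }\ T_b^U. \tag{6}$$

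The next proposition is the source of the order on $P$.

**Proposition 2.3.** *(a) Every $U$-map $\varphi:T_{b(s)}\to T_{b'}$ sends $w_s$ into the span of the $w_{s'}$ with $b(s')=b'$ and $s'\ge s$.*

*(b) If $s\le s'$, then some $U$-map $T_{b(s)}\to T_{b(s')}$ sends $w_s$ to $w_{s'}$.*

*Proof of (a).* We use induction on $b(s)$. For $s=(1)$ the claim follows from (6).

Otherwise $w_s\in eT_{b(s)}$, and $\varphi$ maps $eT_{b(s)}$ into $eT_{b'}$. If $b'=1$, then $\varphi(w_s)=0$. So let $b'\ge2$, and suppose that $w_{s'}$ occurs in $\varphi(w_s)$.

Restrict $\varphi$ to the summand of (5) containing $w_s$, and project onto the summand containing $w_{s'}$. After untwisting, this is a $U$-map $\bar\varphi:T_{b(\bar s)}\to T_{b(\bar s')}$, and $w_{\bar s'}$ occurs in $\bar\varphi(w_{\bar s})$. By induction $\bar s\le\bar s'$. By (F1) we also have $s_0\le s_0'$. Hence $s\le s'$.

*Proof of (b).* For $U$-fixed vectors $v\in M$ and $v'\in M'$, write $v\rightsquigarrow v'$ if some $U$-map $M\to M'$ sends $v$ to $v'$. This relation is transitive. It is compatible with tensor products, reordering of factors and twisting. In this proof we omit $\otimes$ in such relations, so $x^j$ means $x^{\otimes j}\in E^{\otimes j}$.

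We have the following basic relations:

$$1\rightsquigarrow v\ \text{ for every fixed }v,\qquad \omega x\rightsquigarrow x,\qquad\omega\omega\rightsquigarrow\omega,\qquad x^2\rightsquigarrow\omega\,x^{[1]}. \tag{7}$$

The first is clear, and the next two follow from (2). For the last, send $z\in E\otimes E$ to $\omega\otimes z$, multiply the last three factors into $\operatorname{Sym}^3E$, and apply (3). This takes $x\otimes x$ to $x\otimes y\otimes x^{[1]}+y\otimes x\otimes x^{[1]}$.

Next, for $m\ge0$ and $d\in\{-1,0,1\}$,

$$x^{2m+d+1}\rightsquigarrow g_d\,(x^{[1]})^m. \tag{8}$$

Indeed, (7) gives $x^{2m+d+1}\rightsquigarrow\omega^mx^{d+1}(x^{[1]})^m$. If $d\ge0$, absorb the factors $\omega$ into a factor $x$. If $d=-1$, use $\omega^m\rightsquigarrow\omega$, which also holds for $m=0$.

Since $1\rightsquigarrow x$, part (b) follows from the stronger claim

$$x^{a(s')-a(s)}\,w_s\rightsquigarrow w_{s'}\qquad(s\le s'). \tag{9}$$

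We prove (9) by induction on $b(s')$. The case $s'=(1)$ is trivial. Let $s'\neq(1)$, and put $d'=d_0(s')$ and $j=a(s')-a(s)\ge0$.

Suppose $s=(1)$. With $m=a(\bar s')-1$ we have $j=2m+d'+1$. By (8), and by induction applied to $(1)\le\bar s'$,

$$x^j\rightsquigarrow g_{d'}(x^m)^{[1]}\rightsquigarrow g_{d'}w_{\bar s'}^{[1]}=w_{s'}.$$

Suppose $s\ne(1)$. Put $d=d_0(s)$ and $m=a(\bar s')-a(\bar s)\ge0$, so that $j+d=2m+d'$. We claim that

$$x^jg_d\rightsquigarrow g_{d'}(x^{[1]})^m.$$

If $(j,d)=(0,-1)$, then $(m,d')=(0,-1)$ and the claim is trivial. Otherwise (7) gives $x^jg_d\rightsquigarrow x^{j+d+1}=x^{2m+d'+1}$, and (8) applies. The claim and the induction hypothesis now give

$$x^jw_s=x^jg_d\,w_{\bar s}^{[1]}\rightsquigarrow g_{d'}(x^mw_{\bar s})^{[1]}\rightsquigarrow g_{d'}w_{\bar s'}^{[1]}=w_{s'}.\qquad∎$$

## 3. The square of the spin module

### 3.1 An auxiliary action of $\mathrm{SL}_2$

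Write the spin module of $\mathrm{Spin}(2n+1)$ as $S=(Fz_+\oplus Fz_-)^{\otimes n}$, where $z_\pm$ in position $i$ has weight $\pm\varepsilon_i/2$. Let $\psi_i^\pm$ act in position $i$ by $z_\mp\mapsto z_\pm\mapsto0$. Put

$$\psi_{\pm\varepsilon_i}=\psi_i^\pm,\qquad\psi_{\pm\varepsilon_i\pm\varepsilon_j}=\psi_i^\pm\psi_j^\pm ,$$

with the signs at $i$ and $j$ chosen independently. Since $S$ is minuscule, the Chevalley root vectors act on a weight basis with coefficients $0,\pm1$. In characteristic 2, the root element $x_\alpha(\tau)$ therefore acts as $1+\tau\psi_\alpha$.

Let $\Lambda=S\otimes S$. Its weights lie in the root lattice, so it is a rational $\mathrm{SO}(2n+1)$-module. On $\Lambda$,

$$x_\alpha(\tau)=1+\tau X_\alpha+\tau^2X_\alpha^{(2)},\qquad X_\alpha=\psi_\alpha\otimes1+1\otimes\psi_\alpha,\qquad X^{(2)}_\alpha=\psi_\alpha\otimes\psi_\alpha .$$

Group together the $i$-th positions of the two copies of $S$. Then $\Lambda=Z^{\otimes n}$, where $Z$ has basis

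$$p=z_+\otimes z_+,\qquad q=z_-\otimes z_-,\qquad y=z_+\otimes z_-,\qquad y'=z_-\otimes z_+ .$$

Put $x=y+y'$. This identifies $Z$ with $Fp\oplus Fq\oplus E$. Let $\mathrm{SL}_2$ act naturally on $E$, trivially on $p$ and $q$, and diagonally on $\Lambda$.

The weights of $\Lambda$ are the vectors $\mu\in\{1,-1,0\}^n$. The weight space $\Lambda_\mu$ has $Fp$, $Fq$ or $E$ in position $i$ according as $\mu_i=1,-1$ or $0$. So it is an $\mathrm{SL}_2$-submodule isomorphic to $E^{\otimes m}$, where $m$ is the number of zeros of $\mu$.

Direct substitution gives the following formulas in position $i$, or in positions $i,j$. Here $v,v'\in E$, and the summands not listed are sent to zero.

$$\begin{aligned}
X_{\varepsilon_i}&:\ q\mapsto x,\quad v\mapsto\langle x,v\rangle p;\\
X^{(2)}_{\varepsilon_i}&:\ q\mapsto p;\\
X_{\varepsilon_i-\varepsilon_j}&:\ q\otimes p\mapsto\omega,\quad q\otimes v\mapsto v\otimes q,\quad v\otimes p\mapsto p\otimes v,\quad v\otimes v'\mapsto\langle v,v'\rangle\,p\otimes q;\\
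X^{(2)}_{\varepsilon_i-\varepsilon_j}&:\ q\otimes p\mapsto p\otimes q.
\end{aligned}\tag{10}$$

Consider the element $x_\alpha(1)x_{-\alpha}(1)x_\alpha(1)\in\Omega$. For $\alpha=\varepsilon_i-\varepsilon_j$ it interchanges positions $i$ and $j$. For $\alpha=\varepsilon_i$ we call it $\sigma_i$. It acts in position $i$ by $p\leftrightarrow q$ and $y\leftrightarrow y'$, so it acts on that copy of $E$ as $u(1)$. Conjugating (10) by the $\sigma_i$ gives the operators for all other roots.

### 3.2 The span of $G$

**Theorem 3.1.** *The $F$-span of $G$ in $\operatorname{End}(\Lambda)$ is $A:=\operatorname{End}_U(\Lambda)$.*

*Proof.* The operators (10) are $U$-maps. So is each $\sigma_i$, because $U$ is commutative. Hence all root elements lie in $A$. Elements of the split maximal torus act by scalars on the weight spaces, so they lie in $A$ too. Together these generate $\mathrm{SO}(2n+1,F)$.

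It remains to prove that the span $B$ of $\Omega$ contains $A$.

*Step 1: $B$ contains the weight projections and all $X_\alpha$.* Fix $i\ne j$. The tensor product of positions $i,j$ of $S$ is $E_1\oplus E_2$, where $E_1$ is spanned by the two basis tensors with opposite signs and $E_2$ by the two with equal signs. Put

$$r_1=x_{\varepsilon_i-\varepsilon_j}(1)\,x_{\varepsilon_j-\varepsilon_i}(1),\qquad r_2=x_{\varepsilon_i+\varepsilon_j}(1)\,x_{-\varepsilon_i-\varepsilon_j}(1).$$

Then $r_l+r_l^2=1$ on $E_l$, and $r_l$ is trivial on the other summand. Consider the operator

$$\pi_{ij}=(r_1+r_1^2)(r_2+r_2^2)\in B .$$

In positions $i,j$ of $\Lambda$, it is the identity on $E_1\otimes E_2$ and $E_2\otimes E_1$, and zero on $E_1\otimes E_1$ and $E_2\otimes E_2$. Thus $\pi_{ij}$ is the projection onto the sum of the $\Lambda_\mu$ with $\mu_i+\mu_j$ odd.

For $\alpha=\pm\varepsilon_i$, the operator $X_\alpha$ changes the parity of $\mu_i+\mu_j$, while $1$ and $X_\alpha^{(2)}$ preserve it. Hence

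$$X_\alpha=\pi_{ij}\,x_\alpha(1)+x_\alpha(1)\,\pi_{ij},\qquad X_\alpha^{(2)}=x_\alpha(1)+1+X_\alpha \tag{11}$$

both lie in $B$. The two products of $X^{(2)}_{\varepsilon_i}$ and $X^{(2)}_{-\varepsilon_i}$ are the projections onto $Fp$ and $Fq$ in position $i$. So $B$ contains all weight projections. It then contains $X_\alpha$ for every root $\alpha$, as a weight component of $x_\alpha(1)$.

*Step 2: $B$ contains every $U$-map $\Lambda_\mu\to\Lambda_{\mu'}$, extended by zero.* Using the $\sigma_i$ and permutations of positions, we may assume that $\mu=\lambda_{n-l}$ and $\mu'=\lambda_{n-m}$. For $0\le r\le n$, identify $\Lambda_{\lambda_{n-r}}=p^{\otimes(n-r)}\otimes E^{\otimes r}$ with $E^{\otimes r}$.

The form identifies $\operatorname{Hom}_U(E^{\otimes l},E^{\otimes m})$ with $(E^{\otimes(l+m)})^U$. By (F2) and (2), this space is spanned by maps of the following shape:

$(*)$ Permute the factors. Contract some pairs of factors by $\langle\,,\rangle$ and some single factors by $\langle x,\cdot\,\rangle$. Insert some copies of $x$ and of $\omega$. Permute the factors again.

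Every intermediate tensor power has exponent at most $\max(l,m)\le n$. Each step is the restriction of an element of $B$ to a weight space. For the permutations this is clear. For the other steps, by (10) and for suitable $i$:

- $X_{\varepsilon_i}$ contracts one factor, and $X_{-\varepsilon_i}$ inserts $x$;
- $\sigma_{i+1}X_{\varepsilon_i-\varepsilon_{i+1}}$ contracts a pair, and $X_{\varepsilon_i-\varepsilon_{i+1}}\sigma_i$ inserts $\omega$.

By Step 1, the composite extended by zero lies in $B$. Hence $B=A$. ∎

The formation of $A$ commutes with field extension. So every $G$-submodule of $\Lambda$ is also a submodule for the algebraic group.

### 3.3 The Weyl modules

**Proposition 3.2.** *Let $M_k$ be the part of $\Lambda^U$ of degree at least $n-k$. Then $M_k$ is a submodule isomorphic to $V_k$, with highest weight vector $v_k=p^{\otimes k}\otimes x^{\otimes(n-k)}$.*

*Proof.* By (F1), $M_k$ is $A$-stable, and it contains $v_k$. By (F2), it is spanned by place permutations of vectors $z\otimes x^{\otimes(n-k)}$ with $z\in(Z^{\otimes k})^U$. Since $Fp^{\otimes k}$ is a trivial direct summand of $Z^{\otimes k}$, some $U$-endomorphism of $Z^{\otimes k}$ sends $p^{\otimes k}$ to $z$. Hence $M_k=Av_k$.

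The degrees in $Z$ are $1,0,0,-1$, so the part of $\Lambda$ of degree $n-i$ has dimension $\binom{2n}i$. Applying (F2) to each weight space gives

$$\dim(\Lambda^U)_{\text{degree }n-i}=\binom{2n}{i}-\binom{2n}{i-2}\qquad(0\le i\le n). \tag{12}$$

Summing over $i\le k$ gives $\dim M_k=\binom{2n}k+\binom{2n}{k-1}=\dim V_k$.

The vector $v_k$ has weight $\lambda_k$. Let $\alpha$ be a positive root, so $\alpha=\varepsilon_i$ or $\alpha=\varepsilon_i\pm\varepsilon_j$ with $i<j$. Then $X_\alpha$ and $X^{(2)}_\alpha$ kill $v_k$. For $i\le k$ this holds because position $i$ contains $p$. For $i>k$ it follows from (10), from $\langle x,x\rangle=0$, and from the fact that $\sigma_j$ fixes $x$.

By the universal property of Weyl modules [Jz, II.2.13], there is a homomorphism $V_k\to\Lambda$ sending a highest weight vector to $v_k$. By Theorem 3.1 its image contains $Av_k=M_k$. By dimension it is an isomorphism onto $M_k$. ∎

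## 4. Proof of Theorem A

Decompose each weight space of $\Lambda$ as an $\mathrm{SL}_2$-module according to Lemma 2.2. This gives

$$\Lambda=\bigoplus_\gamma\iota_\gamma(T_{b_\gamma}),$$

with embeddings $\iota_\gamma$ and projections $\mathrm{pr}_\gamma:\Lambda\to T_{b_\gamma}$. The values taken by $b_\gamma$ are exactly $1,\dots,n+1$. The algebra $A$ is spanned by the maps $\iota_\delta\,\varphi\,\mathrm{pr}_\gamma$, where $\varphi:T_{b_\gamma}\to T_{b_\delta}$ is a $U$-map.

By (6), the vectors $\iota_\gamma(w_s)$ with $b(s)=b_\gamma$ form a basis of $\Lambda^U$. For $I\subseteq P_{n,n}$ define

$$M(I)=\operatorname{span}\{\iota_\gamma(w_s):\ s\in I,\ b_\gamma=b(s)\}.$$

The map $I\mapsto M(I)$ is injective, and it turns unions and intersections into sums and intersections. By Theorem 3.1 and Proposition 2.3, $M(I)$ is a submodule if and only if $I$ is an upper set.

*Every submodule $N\subseteq\Lambda^U$ has the form $M(I)$.* Since $N$ is $A$-stable, the space $N_b=\mathrm{pr}_\gamma(N)\subseteq T_b^U$ is the same for all $\gamma$ with $b_\gamma=b$. It is stable under $\operatorname{End}_U(T_b)$, and $N=\bigoplus_\gamma\iota_\gamma(N_{b_\gamma})$. So it suffices to show that $N_b$ is spanned by some of the $w_s$.

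By Lemma 2.1(b), the elements with $b(s)=b$ form a chain $s^1<\dots<s^r$, and the degrees of $w_{s^1},\dots,w_{s^r}$ strictly increase. Suppose that

$$v=\sum_{l\ge i}c_l\,w_{s^l}\in N_b,\qquad c_i\neq0.$$

For each $j\ge i$, Proposition 2.3(b) gives a $U$-endomorphism $\varphi_j$ of $T_b$ with $\varphi_j(w_{s^i})=w_{s^j}$. By (F1) we may replace $\varphi_j$ by its homogeneous component of degree $a(s^j)-a(s^i)$. Then

$$\varphi_j(v)\in c_i\,w_{s^j}+\operatorname{span}\{w_{s^l}:l>j\}.$$

Descending induction on $j$ shows that $w_{s^j}\in N_b$ for all $j\ge i$. In particular $N_b$ contains every basis vector occurring in $v$, as required.

Since $\deg w_s=a(s)-1$, we have $M(P_{n,k})=M_k$, and this is isomorphic to $V_k$ by Proposition 3.2. The upper sets of $P_{n,k}$ are the upper sets of $P_{n,n}$ contained in $P_{n,k}$. This proves the lattice isomorphism and part 2.

For part 1, the quotient $M(I\cup\{s\})/M(I)$ is simple by the lattice isomorphism. The dimension of its $\mu$-weight space is the number of summands $T_{b(s)}$ in the chosen decomposition of $\Lambda_\mu$. Put $j=n+1-b(s)$. By Lemma 2.2, this number is $0$ if $\mu$ has more than $j$ nonzero coordinates, and $1$ if it has exactly $j$. So the quotient has highest weight $\lambda_j$, and it is $L_j$. ∎

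## 5. Proof of Corollary B

**Part 1.** Let $M(I)$ be the image of a nonzero $G$-homomorphism $V_i\to V_k$. The homomorphism is $A$-linear by Theorem 3.1, so it preserves weights. Thus $\lambda_i$ is a weight of $M(I)$, and no weight of $M(I)$ has more than $i$ nonzero coordinates. By Theorem A, the minimum of $b$ on $I$ is therefore $c=n+1-i$.

Choose $s\in I$ with $b(s)=c$. If some digit $d_t(s)$ were $-1$, replacing it by $0$ would give $s'\in P$ with $s'>s$ and $b(s')<c$. Then $s'\in I$, a contradiction. Hence $s=\beta(c)$.

Since $\beta(c)\in P_{n,k}$, we have $i\le k$. Lemma 2.1(a) gives $I\supseteq P_{n,i}$. By dimension, the homomorphism is injective with image $M_i$. The $\lambda_i$-weight space of $M_i$ is one-dimensional, so the homomorphism is unique up to a scalar. It exists for $i\le k$ by Theorem A.

**Part 2.** By part 1, our $M_i$ are the terms of the chain (1). By [CP, Corollary 1.6] the Grassmann module is $M_k/M_{k-2}$. Now apply Theorem A.

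**Part 3.** The simple submodules of $V_k/M(I)$ correspond to the maximal elements of $P_{n,k}\setminus I$. The maximal submodules of $M(I)$ correspond to the minimal elements of $I$. This gives both series. By Lemma 2.1(a), $\beta(n+1)$ is the greatest element of $P_{n,k}$, so the socle is $M_0$.

**Part 4.** We first show that $P$ is graded by $\rho(s)=\sum_ts_t$. Let $s<s'$ and put $\delta_t=s_t'-s_t$. Choose the least $t$ with $\delta_t>0$ and $d_t(s)\le0$. Such a $t$ exists, because the largest $t$ with $\delta_t>0$ satisfies $d_t(s)=d_t(s')-\delta_t\le0$.

If $t>0$, then $d_{t-1}(s)=1$. When $\delta_{t-1}>0$ this follows from the minimality of $t$. When $\delta_{t-1}=0$ it follows from $d_{t-1}(s)=d_{t-1}(s')+2\delta_t$. So raising $s_t$ by one gives an element of $P$ that is still at most $s'$. This proves that $P$ is graded by $\rho$.

Now let $n+1=2^h-1$. Then $s\le\beta(n+1)$ implies $s_h=0$, and hence $b(s)\le n+1$. Together with Lemma 2.1(a), this shows that $P_{n,k}$ is the interval $[\beta(n+1-k),\beta(n+1)]$ of $P$. By part 3, the layers of both series are the level sets of $\rho$. We have $\rho(\beta(c))=2c-\nu(c)$ and $\nu(n+1-k)=h-\nu(k)$, so there are $2k+1-\nu(k)$ levels.

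**Part 5.** We must decide when $P_{n,k}$ is a chain.

Suppose that $[n+1-k,n+1]$ contains $4m+2$ and $4m+6$. Let $s$ be the sequence $4m+2,\ 2m+1$ followed by $\beta(m+1)$. Then $b(s)=4m+6$, so $s\in P_{n,k}$. It is incomparable with $\beta(4m+3)=(4m+3,2m+1,m,\dots)\in P_{n,k}$.

Otherwise the interval lies in $[4m-1,4m+5]$ for some $m\ge0$. For $s\in P_{n,k}$ we then have $b(s)-a(s)\le6$, so only $d_0(s)$ and $d_1(s)$ can be negative. Hence $s_t=\lfloor s_2/2^{t-2}\rfloor$ for $t\ge2$, and it suffices to compare the first three coordinates. The conditions $a(s)\ge4m-1$ and $b(s)\le4m+5$ leave these possibilities for $(s_0,s_1,s_2)-(4m,2m,m)$:

$$\begin{gathered}(-1,-1,-1),\ (-1,-1,0),\ (-1,0,0),\ (0,0,0),\ (1,0,0),\ (1,1,0),\\ (2,1,0),\ (3,1,0),\ (3,2,1),\ (4,2,1),\ (5,2,1).\end{gathered}$$

They form a chain. ∎

## 6. Even orthogonal groups

Let $n\ge3$. Let $H_0=\Omega^+(2n,F)$ be the subgroup of $\Omega$ generated by the long root elements. Let $H=\mathrm O^+(2n,F)\le\mathrm{SO}(2n+1,F)$. It is generated by its normal subgroup $H_0$, the split maximal torus and $\sigma_n$.

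Let $D_k$ be the $H$-submodule of $V_k$ generated by a highest weight vector, and put

$$Q_{n,k}=\{s\in P_{n,k}: a(s)\equiv n+1-k \pmod 2\}.$$

**Theorem C.**

1. *For $k<n$, $D_k$ is the Weyl module for $\mathrm{SO}(2n)$ of highest weight $\lambda_k$. Also $D_n=\Delta^+\oplus\Delta^-$, where $\Delta^\pm$ is the Weyl module of highest weight $\lambda_{n-1}\pm\varepsilon_n$.*
2. *The lattice of $H$-submodules of $D_k$ is the lattice of upper sets of $Q_{n,k}$.*
3. *If $n-k$ is odd, every $H_0$-submodule of $D_k$ is an $H$-submodule.*
4. *The lattice of proper $H_0$-submodules of $\Delta^\pm$ is the lattice of upper sets of $\{s\in P: b(s)\le n/2\}$.*

*Proof.* Let $B_0$ be the span of $H_0$ on $\Lambda$. It contains the projections $\pi_{ij}$. For $\alpha=\pm\varepsilon_i\pm\varepsilon_j$ choose $l\notin\{i,j\}$. Formula (11), with $\pi_{il}$ in place of $\pi_{ij}$, shows that $X_\alpha$ and $X^{(2)}_\alpha$ lie in $B_0$. Higher divided powers vanish on $\Lambda$. So $B_0$ is the image of the hyperalgebra of $\mathrm{Spin}(2n)$, and it therefore contains the weight projections [Jz, II.1.12 and II.1.20].

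Split $\Lambda$ into two parts by the parity of the degree, which is also the parity of the number of zeros of a weight. We claim that $H$ spans the algebra $A_{\rm ev}$ of elements of $A$ that preserve both parts.

The generators of $H$ lie in $A_{\rm ev}$. Conversely, follow Step 2 of Theorem 3.1 with $l\equiv m\pmod 2$. Permutations, pair contractions and insertions of $\omega$ use only long roots and the $\sigma_i$. The single contractions and single insertions in $(*)$ are even in total number, so we can perform them two at a time. In position $i$, the operator $1+\sigma_i$ acts on $E$ as $\theta:v\mapsto\langle x,v\rangle x$. This is a single contraction followed by a single insertion. The other two combinations are given by

$$\langle v,\theta v'\rangle=\langle x,v\rangle\langle x,v'\rangle,\qquad(1\otimes\theta)\,\omega=x\otimes x.$$

This proves the claim.

*Parts 1 and 2.* By the claim, $D_k=A_{\rm ev}v_k$ is the part of $M_k$ of degree congruent to $n-k$ modulo 2. Thus $D_k=M(Q_{n,k})$, and (12) gives $\dim D_k=\binom{2n}k$. The argument of Section 4, applied to the summands $T_b$ with $b\equiv n+1-k\pmod 2$, proves part 2.

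We also have $D_k=B_0v_k+B_0\sigma_nv_k$. For $k<n$ we have $\sigma_nv_k=v_k$, so $D_k$ is a quotient of the Weyl module of highest weight $\lambda_k$, which has dimension $\binom{2n}k$. For $k=n$ the two terms are quotients of $\Delta^+$ and $\Delta^-$, each of dimension $\frac12\binom{2n}n$. Comparing dimensions proves part 1.

*Part 3.* An $H_0$-submodule $N$ is the sum of its weight spaces $N_\mu$, so it is stable under the torus. Each weight $\mu$ of $D_k$ has an odd number of zeros. Let $\sigma$ be the product of the $\sigma_i$ with $\mu_i=0$. It acts on $\Lambda_\mu$ as $u(1)$, and hence trivially on $N_\mu$.

A product of an even number of the $\sigma_i$ acts as an element of $H_0$. Indeed, for $i\neq j$, $\sigma_i\sigma_j$ acts as the product of the elements $x_\alpha(1)x_{-\alpha}(1)x_\alpha(1)$ for $\alpha=\varepsilon_i\pm\varepsilon_j$. Therefore $\sigma_nN_\mu=\sigma_n\sigma N_\mu\subseteq N$.

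*Part 4.* Since $\sigma_n$ interchanges $\Delta^+$ and $\Delta^-$, it suffices to treat $\Delta^+$. Let $\kappa$ multiply each standard basis tensor of $S\otimes S$ by the number of factors $z_-$ in the first copy of $S$, taken modulo 2.

The operator $\kappa$ commutes with $H_0$, kills $v_n$ and fixes $\sigma_nv_n$. So on $D_n$ it is the projection onto $\Delta^-$ along $\Delta^+$. Hence $N\mapsto N\oplus\sigma_nN$ identifies the $H_0$-submodules of $\Delta^+$ with the $\kappa$-stable $H$-submodules of $D_n$.

The operator $\kappa$ is the sum, over all positions, of the map $p\mapsto0$, $q\mapsto q$, $x\mapsto x+y$, $y\mapsto0$. Thus $\kappa=f+\kappa'$, where $f\in\mathfrak{sl}_2$ is given by $x\mapsto y\mapsto 0$, and $\kappa'$ counts the factors $q$ and $x$. The operator $\kappa'$ is a scalar on each homogeneous component of each $\Lambda_\mu$, so it preserves every $M(I)$. Therefore $M(I)$ is $\kappa$-stable exactly when it is $f$-stable.

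Now $f$ kills Frobenius twists, $fg_1=g_{-1}$ and $fg_{-1}=0$. A proper upper set $I$ of $Q_{n,n}$ omits $(1)$. The map

$$Q_{n,n}\setminus\{(1)\}\longrightarrow\{s\in P:b(s)\le n/2\},\qquad s\mapsto\bar s,$$

is surjective. Each fibre consists of two elements $s^-<s^+$, with $d_0(s^\pm)=\pm1$. We have $fw_{s^+}=w_{s^-}$ and $fw_{s^-}=0$. So $M(I)$ is $f$-stable exactly when $I$ is a union of fibres.

This map and its section $\bar s\mapsto s^+$ both preserve order. Hence the upper sets that are unions of fibres are exactly the preimages of upper sets. ∎

When $n-k$ is even and positive, $D_k$ can have $H_0$-submodules that are not $H$-stable. For example, if $n\ge4$ is even, then $D_2$ is the Lie algebra of $\mathrm{Spin}(2n)$, and every line in its two-dimensional centre is an $H_0$-submodule. We do not classify these additional submodules.
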